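# The American put in the rough Heston model: smooth fit, a jump of the exercise boundary, and the failure of the early exercise premium formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the American put in the rough Heston model, for every Hurst index in $(0,1/2)$ and every correlation in $(-1,1)$. We prove that smooth fit holds at every state, and that the exercise boundary is Lipschitz with respect to the maturity and to relative perturbations of the curve which drives the variance. We then show that two basic facts of the classical Heston theory become false. The exercise boundary jumps at zero spot variance, and the early exercise premium formula strictly overestimates the price for every spot, variance and maturity. The correct formula contains a local time term, which acts only when the variance vanishes. The proofs rely on the branching property of the model.

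## 1 Introduction

The rough Heston model of El Euch and Rosenbaum [ER1] replaces the variance equation of the Heston model [H] by a Volterra equation with a fractional kernel. It reproduces the irregularity observed in volatility data [GJR]. It also remains affine, so that European options can be priced by Fourier inversion [ER1, ALP].

American options in this model are priced numerically, for instance by Markovian approximation of the kernel [CPZ] or by signature methods [BPZ]. Much less is known about the function being computed. In the Black–Scholes model, the theory of the put rests on three facts: smooth fit, the continuity of the exercise boundary, and the early exercise premium formula [Ki, J1, CJM]. The last one gives the integral equation which characterizes the boundary [Pe]. As far as we know, none of these questions has been settled in the rough Heston model.

There are several obstacles. The state variable is a curve, so the regularity theory of parabolic obstacle problems does not apply. The diffusion coefficient is not Lipschitz, and no differentiable flow is available. Finally, the degenerate states cannot be neglected: the law of the variance has an atom at zero, as shown recently in [FGW] and [BJ].

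For the classical Heston model the picture is now fairly complete. Lamberton and Terenzi [LT1] characterized the American price as the solution of a degenerate variational inequality. In [LT2] they proved the early exercise premium formula and a weak form of smooth fit. Jeon, Kim and Oh [JKO] proved, when the dividend rate is at most the interest rate, that the exercise boundary is smooth at positive variance and extends *continuously* to zero variance, without the Feller condition. In the rough case, Chevalier, Pulido and Zúñiga [CPZ] proved the convergence of American prices under kernel approximations. Reflected backward equations for rough volatility models are considered in [BQY].

This paper answers the three questions for the rough Heston model. Smooth fit holds everywhere, and the boundary is locally Lipschitz as long as the spot variance is positive. However, the boundary is *discontinuous* at zero variance, and the early exercise premium formula is *false* at every initial state. Jacka [J2] showed that a local time term may appear in the decomposition of a Snell envelope. We find that it does appear for the standard put, in a standard model with continuous paths, and in spite of smooth fit.

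The paper is organized as follows. Section 2 contains the notations and the three main theorems. In Section 3 we prove the regularity results, using the branching property in place of a flow. The link between this equation and branching processes goes back to [MS], see also [A]. In Section 4 we estimate the value of waiting for a short time at zero variance, and we deduce the jump of the boundary and the corrected premium formula.

## 2 Notations and main results

### 2.1 The rough Heston model

Fix $\alpha\in(1/2,1)$, so that the Hurst index is $\alpha-1/2$. For $t>0$ set
$$k(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad L(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \ell(t)=-L'(t)=\frac{\alpha\, t^{-1-\alpha}}{\Gamma(1-\alpha)} .$$
We write $*$ for convolution on $[0,t]$, and recall that $k*L=1$. Under the pricing measure,
$$\begin{cases}dS_t/S_t=(r-\delta)\,dt+\sqrt{Y_t}\,(\rho\, dW_t+\bar\rho\, dW^\perp_t),& S_0=s>0,\\[2pt] Y_t=y+\int_0^t k(t-w)\big(\kappa(\theta-Y_w)\,dw+\sigma\sqrt{Y_w}\,dW_w\big),& y\ge0 .\end{cases}\tag{2.1}$$
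Here $W$ and $W^\perp$ are independent Brownian motions, $\rho\in(-1,1)$, $\bar\rho=\sqrt{1-\rho^2}$, $r,\kappa,\theta,\sigma>0$ and $\delta\ge0$.

Put $I_t=\int_0^tY_w\,dw$ and $M_t=\int_0^t\sqrt{Y_w}\,dW_w$. After convolution with $L$, the variance equation becomes
$$(L*Y)_t+\kappa I_t=G(t)+\sigma M_t,\qquad G(t)=\int_0^tg(w)\,dw,\tag{2.2}$$
with $g=yL+\kappa\theta$. We call $g$ the *input*. It carries the same information as the forward variance curve [ER2]. Note that $g(0+)=\infty$ when $y>0$, while $g$ is bounded when $y=0$.

### 2.2 The American put and its exercise boundary

#### 2.2.1 Heuristics

Consider a put with strike $K$ and exercise boundary $b_t$. In the exercise region, waiting costs $rK-\delta S_t$ per unit of time. This suggests the classical formula
$$P=P_e+\mathbb E\int_0^Te^{-rt}(rK-\delta S_t)\mathbf 1_{\{S_t\le b_t\}}\,dt,\tag{2.3}$$
where $P$ and $P_e$ are the American and European prices.

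Suppose now that the variance is zero. The input then starts independent bursts of variance, at rate $g(0)$. The intensity of the bursts which last longer than $t$ is of order $t^{-\alpha}$. This function is integrable at $0$ because $\alpha<1$, whereas in the Heston model it would be $1/t$. So the holder can watch each burst until it fades, at a finite cost per unit of input, and keep the option if the burst grows. For some values of the spot, the resulting gain is positive but does not pay for the time spent between bursts. The holder then exercises if $y=0$. If $y>0$, the rate $g(0+)$ is infinite, no time is lost between bursts, and the holder waits. This produces a jump of the boundary. The same gain lowers the cost of waiting at zero variance, which (2.3) does not take into account.

This discussion is only a guide and is not used in the proofs.

#### 2.2.2 Inputs and the price function

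We need (2.2) for more general Borel functions $g:(0,\infty)\to[0,\infty)$.

**Assumption $\mathcal H^0$.** There is a constant $C$ such that $g(t)\le C(1+t^{-\alpha})$ for all $t>0$.

**Assumption $\mathcal H^1$.** The input $g$ satisfies $\mathcal H^0$ and $\inf g>0$.

**Assumption $\mathcal H^*$.** We have $g=yL+\tilde g$, where $y\ge0$ and $\tilde g$ is bounded and Lipschitz, with $\inf\tilde g>0$.

The model (2.1) satisfies $\mathcal H^*$. All inputs below satisfy at least $\mathcal H^0$.

A *solution with input $g$* is a triple $(Y,M,M^\perp)$, on a filtered space satisfying the usual conditions, with the following properties. The process $Y$ is adapted, nonnegative, bounded on bounded intervals and continuous on $(0,\infty)$. The processes $M$ and $M^\perp$ are orthogonal continuous local martingales, null at $0$, with $\langle M\rangle=\langle M^\perp\rangle=I$. Finally, (2.2) holds. We set
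$$N=\rho M+\bar\rho M^\perp,\qquad Z=N-I/2,\qquad S_t=s\,e^{(r-\delta)t+Z_t}.$$
As in [ER2, AE], the model restarts at time $t$ with a new input, namely
$$g_t(a)=g(t+a)+\int_0^t\ell(t-w+a)\,Y_w\,dw,\qquad a>0.\tag{2.4}$$
If $g$ satisfies $\mathcal H^0$ or $\mathcal H^1$, then so does $g_t$.

With $\mathcal T_{0,T}$ the set of stopping times with values in $[0,T]$, the price function and the exercise boundary are
$$P(T,s,g)=\sup_{\tau\in\mathcal T_{0,T}}\mathbb E\big[e^{-r\tau}(K-S_\tau)^+\big],\qquad b(T,g)=\sup\{s>0:\ P(T,s,g)=K-s\},$$
with $\sup\emptyset=0$. We write $b_t=b(T-t,g_t)$.

### 2.3 Regularity, discontinuity and the early exercise premium

The first theorem describes the part of the classical theory which survives.

**Theorem 2.1.** *Let $T>0$ and let $g$ satisfy $\mathcal H^1$.*

1. *We have $0<b(T,g)<K$ and $\delta\, b(T,g)<rK$. Immediate exercise is optimal if and only if $s\le b(T,g)$.*
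2. *Let $0<T_1<T_2$ and $A\ge1$. There is a constant $C$ such that*
$$\big|\log b(T,g)-\log b(T',g')\big|\le C\Big(|T-T'|+\sup_{t>0}\Big|\log\frac{g(t)}{g'(t)}\Big|\Big)$$
*for all $T,T'\in[T_1,T_2]$ and all inputs $g,g'$ lying between $1/A$ and $A(1+t^{-\alpha})$.*
3. *The function $s\mapsto P(T,s,g)$ is $C^1$ on $(0,\infty)$. In particular $\partial_sP(T,b(T,g),g)=-1$. Moreover, $\partial_sP$ is jointly continuous in $(T,s,g)$, the inputs satisfying $\mathcal H^1$ being endowed with the $L^1_{loc}$ topology.*

The next two theorems are the main results.

**Theorem 2.2.** *Let $T>0$ and let $g$ satisfy $\mathcal H^*$ with $y=0$. There exists $a>0$ such that*
$$b(T,g')\le e^{-a}\,b(T,g)$$
*for every input $g'\ge g$ with $g'(0+)=\infty$. In particular, in the model (2.1),*
$$\lim_{y\downarrow0}\,b(T,yL+\kappa\theta)<b(T,\kappa\theta)\qquad\text{for every }T>0 .$$

Thus, as a function of $y$, the critical price is locally Lipschitz on $(0,\infty)$ and jumps at $0$. The forward variance curves converge uniformly as $y\downarrow 0$, so the boundary is not a continuous function of that curve for the uniform norm.

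**Theorem 2.3.** *Let $T,s>0$ and let $g$ satisfy $\mathcal H^*$. Then*
$$P(T,s,g)=P_e(T,s,g)+\mathbb E\int_0^Te^{-rt}\Big((rK-\delta S_t)\mathbf 1_{\{S_t\le b_t\}}-\lambda_t\Big)\,dt,\tag{2.5}$$
*where $2\int_0^te^{-rw}\lambda_w\,dw$ is the local time at $0$ of $e^{-rt}\big(P(T-t,S_t,g_t)-K+S_t\big)$. Moreover,*
$$0\le\lambda_t\le(rK-\delta S_t)\mathbf 1_{\{S_t\le b_t,\ Y_t=0\}}\quad dt\otimes d\mathbb P\text{-a.e.},\qquad\text{and}\qquad\mathbb E\int_0^T\lambda_t\,dt>0 .$$

So the right-hand side of (2.3) is strictly larger than the price, for all $T$, $s$ and $y$. Taking $s=b(T,g)$, we see that the exercise boundary never solves the classical integral equation. We do not obtain a closed expression for $\lambda$ or for the size of the jump.

## 3 Regularity of the price and of the exercise boundary

We write $f^*_t=\sup_{w\le t}|f_w|$. The positive constants $c$ and $C$ may depend on the parameters, on $T$ (locally uniformly) and on the bounds assumed on $g$. They never depend on stopping times or on small parameters, unless this is indicated.

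### 3.1 Branching property and moment estimates

We use two known results.

- If $g\ge0$ is bounded, the equation $Y=k*(g-\kappa Y)+\sigma\,k*dM$, with $\langle M\rangle=I$, has a nonnegative continuous weak solution [AE, Theorem 2.1 and Example 2.2]. This equation is equivalent to (2.2).
- If $G_0$ is continuous and nondecreasing, uniqueness in law holds for continuous nondecreasing solutions of $I=G_0+k*(\sigma M-\kappa I)$ with $\langle M\rangle=I$ [A, Theorems 2.2 and 2.5]. Equation (2.2) has this form with $G_0=k*G$.

**Proposition 3.1.**

1. *The sum of independent solutions with inputs $g$ and $g'$ is a solution with input $g+g'$. The processes $Z$ and the restarted inputs (2.4) also add up.*
2. *For every input there is a solution, and the law of $Y$ is unique.*
3. *If $\tau$ is a bounded stopping time then, conditionally on $\mathcal F_\tau$, the shifted triple is a solution with input $g_\tau$.*

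*Proof.* The first assertion holds because (2.2) and (2.4) are linear and the brackets add up.

For the second, sum independent solutions with the bounded inputs $(g-n)^+\wedge1$, $n\ge0$. The sum has mean at most $k*g$, which is locally bounded and continuous on $(0,\infty)$. The usual moment and Kolmogorov estimates [ALP] then give a version of $Y$ for which $Y-k*g$ is continuous.

For the third, subtract (2.2) at time $\tau$ from (2.2) at time $\tau+x$. This gives (2.2) for the shifted triple, with $G(x)$ replaced by
$$G(\tau+x)-G(\tau)+\int_0^\tau\big(L(\tau-w)-L(\tau+x-w)\big)Y_w\,dw=\int_0^xg_\tau(a)\,da.\qquad\square$$

**Lemma 3.2.** *The stochastic exponential of $\int\varphi\,dM+\int\varphi'\,dM^\perp$ is a martingale for all bounded predictable $\varphi,\varphi'$. Let $d\mathbb Q=e^{Z_T}d\mathbb P$. For $t\le T$ and $\tau\in\mathcal T_{0,T}$,*
$$I_t\le Ct^\alpha\big(G(t)+M^*_t\big),\qquad \mathbb E I_t\le Ct^\alpha G(t),\tag{3.1}$$
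$$\mathbb E\big[I_\tau^2+(M_\tau^*)^4+(Z^*_\tau)^4\big]\le C\,\mathbb E\tau,\qquad \mathbb E^{\mathbb Q}\big[(Z^*_\tau)^4\big]\le C\,\mathbb E^{\mathbb Q}\tau .\tag{3.2}$$
*The constants depend on $g$ only through an upper bound on $G(T)$.*

*Proof.* We allow $\kappa I$ in (2.2) to be replaced by $\int\chi\,dI$, with $\chi$ bounded and predictable. Convolution with $k$ gives
$$I_t\le Ct^\alpha\big(G(t)+M_t^*\big)+C(k*I)_t .$$
The Gronwall lemma for weakly singular kernels yields the first part of (3.1). For $q\ge2$, the Cauchy–Schwarz and Burkholder inequalities then give
$$\mathbb E I_\tau^q\le C\,\mathbb E\tau^{\alpha q}+C\big(\mathbb E\tau^{2\alpha q}\big)^{1/2}\big(\mathbb E I_\tau^q\big)^{1/2}.$$
Since $\alpha q\ge1$, we obtain $\mathbb EI_\tau^q\le C\,\mathbb E\tau$ after localization. This proves the first part of (3.2). The second part of (3.1) follows from $I\le k*(G+\sigma M)$.

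Let $\tau_n$ be the time at which $I$ reaches $n$. Change the measure by the stochastic exponential stopped at $\tau_n\wedge T$. Up to that time, the equation keeps the above form, so the new probability of $\{\tau_n\le T\}$ is at most $C/n^2$. Hence the exponential has mean one. The same estimates then apply under $\mathbb Q$. $\square$

**Lemma 3.3.**

1. *Conditionally on $Y$, the process $M^\perp$ is centered Gaussian, with independent increments and variance $I$.*
2. *Under $\mathcal H^1$, there is $z_0>0$ such that $\mathbb P(I_t\le zt^2)\le2e^{-c/z}$ for $0<t\le T$ and $0<z\le z_0$. The constants depend on $g$ only through a lower bound on $\inf g$.*
3. *The martingale $m_t=G(T)+\sigma M_t$ is nonnegative on $[0,T]$. For $\tau\in\mathcal T_{0,T}$ and $z>0$,*
$$\mathbb P\big(I_T-I_\tau\ge z^2\,\big|\,\mathcal F_\tau\big)+\mathbb P\Big(\sup_{\tau\le t\le T}|N_t-N_\tau|\ge z\,\Big|\,\mathcal F_\tau\Big)\le \frac{Cm_\tau}z,\qquad \mathbb E\big[(I_T-I_\tau)\wedge z^2\,\big|\,\mathcal F_\tau\big]\le Cm_\tau z .$$

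*Proof.* For bounded deterministic $\varphi$, the change of measure by the exponential of $\int\varphi\,dM^\perp$ preserves (2.2), hence the law of $Y$. This identifies the conditional Laplace transform of $M^\perp$ and proves 1. Since $M$ is a function of $Y$, the law of the whole solution is unique.

Integrating (2.2), we get
$$\int_0^t\big(G(w)+\sigma M_w\big)\,dw\le Ct^{1-\alpha}I_t,\qquad t\le T.\tag{3.3}$$
So if $z$ is small, $I_t\le zt^2$ forces $M_t^*\ge ct$. The exponential martingale inequality gives 2.

The inequality $m_t\ge0$ follows from (2.2). Write $m_{\tau+t}=m_\tau+\sigma B(I_{\tau+t}-I_\tau)$, with $B$ a Brownian motion independent of $\mathcal F_\tau$. On $\{I_T-I_\tau\ge z^2\}$, the process $B$ stays above $-m_\tau/\sigma$ on $[0,z^2]$. This has conditional probability at most $Cm_\tau/z$. Integration gives the last bound. The bound on $N$ follows by stopping $N$ when $I-I_\tau$ reaches $z^2$ and applying Doob's inequality. $\square$

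### 3.2 The optimal stopping problem

**Proposition 3.4.** *The function $P$ does not depend on the choice of the solution or of its filtration. It is convex, nonincreasing and $1$-Lipschitz in $s$. It is nondecreasing in $T$ and in $g$, and jointly continuous for the $L^1_{loc}$ topology on inputs. The process $e^{-rt}P(T-t,S_t,g_t)$ is continuous and is the Snell envelope of $e^{-rt}(K-S_t)^+$.*

*Proof.* By Proposition 3.1 and backward induction, the Snell envelope for a finite grid of exercise dates is a deterministic function of $(S_t,g_t)$, whatever the filtration. The payoff is bounded and continuous, so we can let the mesh tend to $0$. The properties in $s$ and $T$ are immediate.

With input $g+g'$, the stock is $Se^{Z'}$, where $Z'$ comes from an independent solution with input $g'$. Jensen's inequality, applied with stopping times of the first solution, gives $P(T,s,g+g')\ge P(T,s,g)$. The function $x\mapsto(K-e^x)^+$ is bounded by $K$ and $K$-Lipschitz. Hence, by (3.1),
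$$P(T,s,g+g')-P(T,s,g)\le K\,\mathbb E\big[1\wedge (Z')^*_T\big]\le C\|g'\|_{L^1(0,T)}^{1/2}.$$
Two arbitrary inputs are compared through their minimum. Finally, (2.4) shows that $t\mapsto g_t$ is continuous in $L^1_{loc}$. $\square$

It is convenient to subtract the linear part of the payoff. Set
$$u(T,s,g)=P(T,s,g)-K+s,\qquad U_t=e^{-rt}u(T-t,S_t,g_t).$$
The function $u$ is nonnegative, convex and nondecreasing in $s$, and nondecreasing in $T$ and $g$. Since $e^{-rt}S_t+\delta\int_0^te^{-rw}S_w\,dw$ is a martingale,
$$u(T,s,g)=\sup_{\tau\in\mathcal T_{0,T}}\mathbb E\,\Phi_\tau(S),\qquad \Phi_\tau(S)=e^{-r\tau}(S_\tau-K)^++\int_0^\tau e^{-rt}(\delta S_t-rK)\,dt .$$

By optimal stopping theory [KS, Appendix D], the process $U_t+\int_0^te^{-rw}(\delta S_w-rK)\,dw$ is a supermartingale. It is a martingale up to the smallest optimal time $\tau^*$. In particular,
$$\mathbb EU_\tau\le\mathbb EU_{\tau'}+rK\,\mathbb E(\tau-\tau')\qquad\text{for stopping times }\tau'\le\tau\le T.\tag{3.4}$$
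Under $\mathcal H^1$, Lemma 3.3 shows that $P>0$ for $T>0$. Hence $b<K$, we have $u=0$ if and only if $s\le b$, and $\tau^*=\inf\{t<T:S_t\le b_t\}\wedge T$.

For a process $f$, define
$$\Pi_\tau(f)=e^{-r\tau}S_\tau\mathbf 1_{\{S_\tau>K\}}f_\tau+\delta\int_0^\tau e^{-rt}S_tf_t\,dt,\qquad\Pi_\tau=\Pi_\tau(1).$$
The functions $e^x$ and $(e^x-K)^+$ are convex, so
$$\Phi_\tau(Se^f)\ge\Phi_\tau(S)+\Pi_\tau(f).\tag{3.5}$$
We also note that $\Phi_\tau(S)\le\Pi_\tau-rKe^{-rT}\tau$.

**Lemma 3.5.** *Let $s<\eta\le K$ and let $\varrho_\eta$ be the hitting time of $\eta$ by $S$. For $\tau\in\mathcal T_{0,T}$,*
$$\mathbb P(\varrho_\eta\le\tau)\le\frac{C\,\mathbb E\tau}{\log^4(\eta/s)},\qquad \mathbb E\Pi_\tau\le\delta\eta\,\mathbb E\tau+\eta\,\mathbb P(\varrho_\eta\le\tau).$$

*Proof.* The first bound follows from (3.2) and Markov's inequality. On $\{\tau<\varrho_\eta\}$ we have $\Pi_\tau\le\delta\eta\tau$. On the complement, optional stopping gives $\mathbb E[\Pi_\tau|\mathcal F_{\varrho_\eta}]\le\eta+\delta\eta\varrho_\eta$. $\square$

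The next lemma bounds the expected waiting time by the sensitivity of $u$ to the spot. Comparing sensitivities along the optimal time is a known route to Lipschitz boundaries, see [DS].

**Lemma 3.6.** *For $\tau=\tau^*$ we have $\mathbb E\tau+s\,\mathbb E^{\mathbb Q}\tau\le C\,\mathbb E\Pi_\tau$, with $C$ independent of $s$ and $g$.*

*Proof.* Since $\mathbb E\Phi_\tau(S)=u\ge0$, we have $rKe^{-rT}\mathbb E\tau\le\mathbb E\Pi_\tau$. On $\{\tau>t\}$, optional stopping gives $\mathbb E[\Pi_\tau|\mathcal F_t]\ge e^{-rt}(S_t-K)$. Therefore
$$s\,e^{-\delta t}\,\mathbb Q(\tau>t)=\mathbb E[e^{-rt}S_t;\tau>t]\le K\,\mathbb P(\tau>t)+\mathbb E\Pi_\tau .$$
It remains to integrate over $t\in[0,T]$. $\square$

### 3.3 Proof of Theorem 2.1

#### 3.3.1 Bounds on the boundary

Choose $\eta\le K$ with $\delta\eta\le rKe^{-rT}/2$. By Lemma 3.5, if $s$ is small then $\mathbb E\Pi_\tau\le rKe^{-rT}\mathbb E\tau$ for every $\tau$. So $u=0$, and $b>0$.

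Since $b<K$, the inequality $\delta b<rK$ needs a proof only when $\delta>r$. By monotonicity we may assume that $g$ is constant. Suppose that $u(T,s,g)=0$ for $s=rK/\delta$, and start the stock from this value. The supermartingale property gives
$$\mathbb EU_t\le K(1-e^{-rt})-s(1-e^{-\delta t})\le Ct^2 .$$
Using deterministic exercise times, we find $u(T-t,se^x,g_t)\ge c\,(1\wedge x^+)^2$ for $t\le T/2$.

Let $E=\{t^2\le I_t\le1,\ |M_t|\le2\sqrt{I_t}\}$. On $E$, conditionally on $Y$, the variable $\log(S_t/s)$ is Gaussian with mean at least $-C\sqrt{I_t}$ and variance $\bar\rho^2I_t$. Since $\mathbb EM_t^2=\mathbb EI_t$, we get
$$\mathbb EU_t\ge c\,\mathbb E[I_t;E]\ge c\Big(\tfrac34\mathbb EI_t-t^2-\mathbb EI_t^2\Big).$$
From $\mathbb EI=k*(G-\kappa\mathbb EI)$ and (3.1), we have $\mathbb EI_t\sim c\,t^{1+\alpha}$ and $\mathbb EI_t^2=o(t^{1+\alpha})$ as $t\to0$. This contradicts $\mathbb EU_t\le Ct^2$ and proves part 1.

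#### 3.3.2 Lipschitz estimates

Part 2 follows from the next proposition and from the monotonicity of $u$ in $T$ and $g$. In the proof of (3.7) we control a change of maturity by the local time at the strike, as is done in [JKO] for the Heston model.

**Proposition 3.7.** *Under $\mathcal H^1$, for all $s>0$,*
$$u(T,s,g)\le u(T,se^{Ca},e^{-a}g),\qquad a\ge0,\tag{3.6}$$
$$u(T,s,g)\le u(T-\eta,se^{C\eta},g),\qquad0\le\eta\le T/4.\tag{3.7}$$
*The constant in (3.6) depends on $g$ only through an upper bound on $G(T)$.*

*Proof.* Let $\tau=\tau^*$.

**Step 1: change of input.** Realize the solution as the sum of $n$ independent solutions with input $g/n$, so that $Z=Z^1+\dots+Z^n$. The process $Se^{x-Z^n}$ is the stock for the spot $se^x$ and the input $(1-1/n)g$. By (3.5),
$$u\big(T,se^x,(1-\tfrac1n)g\big)\ge u(T,s,g)+x\,\mathbb E\Pi_\tau-\mathbb E\Pi_\tau(Z^n).$$
The last term is integrable by Lemma 3.2. Both $\tau$ and $S$ are symmetric functions of the $n$ solutions, so $\mathbb E\Pi_\tau(Z^n)=\frac1n\mathbb E\Pi_\tau(Z)$.

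If $f\ge0$ is adapted and nondecreasing, the change of measure gives $\mathbb E\Pi_\tau(f)\le s\,\mathbb E^{\mathbb Q}f_\tau$. Using $Z\le1+(Z^*)^4$, then (3.2) and Lemma 3.6, we obtain
$$\mathbb E\Pi_\tau(Z)\le\mathbb E\Pi_\tau+Cs\,\mathbb E^{\mathbb Q}\tau\le C\,\mathbb E\Pi_\tau .$$
Thus $u(T,s,g)\le u(T,se^{C/n},(1-1/n)g)$. We iterate this inequality $\lfloor na\rfloor$ times and let $n\to\infty$ to get (3.6).

**Step 2: change of maturity.** Let $S'=e^xS$ with $x\ge0$. By (3.5), $\mathbb E\Phi_\tau(S')\ge u(T,s,g)+x\,\mathbb E\Pi_\tau$. By Lemma 3.6, it is enough to prove that, uniformly in $x$,
$$\mathbb E\Phi_\tau(S')-\mathbb E\Phi_{\tau\wedge(T-\eta)}(S')\le C\eta\,\mathbb E\tau .\tag{3.8}$$
Let $\mathfrak L$ be the local time of $\log S'$ at $\log K$. By Tanaka's formula, the left-hand side is at most
$$K\,\mathbb E\big[\delta\eta+\mathfrak L_T-\mathfrak L_{T-\eta};\ \tau>T/2\big].$$
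Given $\mathcal F_{T/2}$ and $Y$, the density of $\log S'_t$ is at most $C(I_t-I_{T/2})^{-1/2}$. The occupation formula, Fatou's lemma, the Cauchy–Schwarz inequality and part 2 of Lemma 3.3 give
$$\mathbb E\big[\mathfrak L_T-\mathfrak L_{T-\eta}\,\big|\,\mathcal F_{T/2}\big]\le C\eta\sup_{3T/4\le t\le T}\mathbb E\big[Y_t^2\,\big|\,\mathcal F_{T/2}\big]^{1/2}.$$

Put $\xi=k*g_{T/2}$ and $B=\int_0^{T/2}g_{T/2}(a)\,da+\sup_{a\ge T/16}g_{T/2}(a)$. Then $\int_0^{T/2}\xi\le CB$, and $\xi\le CB$ on $[T/8,T/2]$. The restarted solution satisfies $0\le Y\le\xi+\sigma\,k*dM$. Hence, for $w\in[T/4,T/2]$,
$$\mathbb E\big[Y_{T/2+w}^2\,\big|\,\mathcal F_{T/2}\big]\le2\xi(w)^2+2\sigma^2(k^2*\xi)(w)\le C(1+B)^2 .$$
By (2.4) and (2.2), $B\le C(1+I_{T/2}+|M_{T/2}|)$. On $\{\tau>T/2\}$ this is at most $C(1+I_\tau^2+(M^*_\tau)^4)$. Now (3.8) follows from (3.2) and $\mathbb P(\tau>T/2)\le2\,\mathbb E\tau/T$. $\square$

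#### 3.3.3 Smooth fit

Let $\partial^+$ denote the right derivative in $s$, and put $q_t=\partial^+u(T-t,S_t,g_t)\in[0,1]$.

Take $s'>s$ and $t<T$. Let $U'$ be the process $U$ started from $s'$, and let $\tau$ be its optimal time. The martingale property for $s'$ and the supermartingale property for $s$ give
$$U'_0-U_0\le\mathbb E[U'_{\tau\wedge t}-U_{\tau\wedge t}]+\delta t(s'-s)\le\mathbb E[U'_t-U_t]+\delta t(s'-s).$$
The second inequality holds because $U'_\tau=0$ on $\{\tau<t\}$ and $U'\ge U$. Letting $s'\downarrow s$, we find $q_0\le\mathbb E^{\mathbb Q}q_t+\delta t$. On the other hand, $\limsup_{t\to0}q_t\le q_0$ almost surely, since $u$ is continuous and convex in $s$. Together, these two facts show that $q_t\to q_0$ in probability.

Now let $s=b(T,g)$ and suppose that $q_0>0$. Write $M_t^\perp=\sqrt{I_t}\,\zeta_t$, where $\zeta_t$ is standard Gaussian and independent of $Y$. Fix $R>0$. The law of $\zeta_t-R$ is equivalent to that of $\zeta_t$, with a density which does not depend on $t$. Therefore
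$$\mathbb P\Big(\partial^+u\big(T-t,S_te^{-R\bar\rho\sqrt{I_t}},g_t\big)\ge q_0/2\Big)\longrightarrow1\qquad(t\to0).$$
On this event, convexity gives $u(T-t,S_t,g_t)\ge\frac{q_0}2S_t\big(1-e^{-R\bar\rho\sqrt{I_t}}\big)$. By Lemma 3.3, there is $z>0$ such that $I_t\ge zt^2$ with probability at least $3/4$. Hence $\liminf_{t\to0}\mathbb EU_t/t\ge c\,q_0R$, with $c$ independent of $R$. This contradicts (3.4), which gives $\mathbb EU_t\le rKt$. Thus $\partial^+P=-1$ on the boundary, for every input satisfying $\mathcal H^1$.

Finally, take any $s$ and put $\tau=\tau^*(s)$. For $s'>s$ we have $\tau^*(s')\ge\tau$, so
$$P(T,s',g)=\mathbb E\big[e^{-r\tau}P(T-\tau,S_\tau s'/s,g_\tau)\big].$$
We differentiate from the right, using the previous step on $\{\tau<T\}$, and obtain
$$\partial^+P(T,s,g)=-s^{-1}\,\mathbb E\big[e^{-r\tau}S_\tau\mathbf 1_{\{S_\tau<K\}}\big].$$
As $s'\uparrow s$, we have $\tau^*(s')\uparrow\tau^*(s)$, by the continuity of $u$ and of the paths. Moreover $\mathbb P(S_\tau=K)=0$. So $\partial^+P$ is left-continuous, and the convex function $P(T,\cdot,g)$ is $C^1$. When convex functions converge to a $C^1$ function, their derivatives converge locally uniformly. This gives the joint continuity and completes the proof of Theorem 2.1. $\square$

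## 4 The exercise problem at zero variance

From now on we set
$$\beta=\frac{1+\alpha}2,\qquad\gamma=\frac{1-\alpha}6,\qquad\text{so that}\qquad\beta-\alpha=1-\beta=3\gamma>0 .$$
Roughness enters through the existence of an exponent $\beta$ strictly between $\alpha$ and $1$.

### 4.1 Decomposition of the Snell envelope

The following statement is an application of the local time argument of [J2], which is also used in [LT2].

**Proposition 4.1.** *Under $\mathcal H^1$, the local time of $U$ at $0$ has the form $2\int_0^te^{-rw}\lambda_w\,dw$, with $0\le\lambda_t\le(rK-\delta S_t)\mathbf 1_{\{S_t\le b_t\}}$. Formula (2.5) holds and, for $t\le T$,*
$$\mathbb EU_t=U_0+\mathbb E\int_0^te^{-rw}\Big((rK-\delta S_w)\mathbf 1_{\{S_w>b_w\}}+\lambda_w\Big)\,dw .\tag{4.1}$$

*Proof.* The Snell envelope is a bounded continuous supermartingale. Its compensator $A$ is continuous and, on $[0,T)$, increases only on $\{U_t=0\}=\{S_t\le b_t\}$. The finite variation part of $U$ is $e^{-rt}(rK-\delta S_t)\,dt-dA_t$. Since $U\ge0$, its local time $\mathfrak L^0$ at $0$ satisfies [RY, Theorem VI.1.7]
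$$\tfrac12\,d\mathfrak L^0_t=e^{-rt}(rK-\delta S_t)\mathbf 1_{\{S_t\le b_t\}}\,dt-dA_t .$$
Both $d\mathfrak L^0$ and $dA$ are nonnegative, so they are absolutely continuous and the bounds on $\lambda$ follow. Taking expectations gives (4.1) and $P=P_e+\mathbb EA_T$, which is (2.5). $\square$

### 4.2 Estimates on the memory term

Put $J_t=\int_0^t\ell(t-w)Y_w\,dw\in[0,\infty]$. By (2.4),
$$g(t+\cdot)\le g_t\le g(t+\cdot)+J_t .\tag{4.2}$$
If $J_t<\infty$ then $Y_t=0$. So the next lemma contains the existence of the atom found in [FGW, BJ]. Its proof uses the usual exponential-affine duality, with an explicit test function.

**Lemma 4.2.** *For all $t\in(0,T]$ and $\eta>0$, we have $\mathbb P(J_t\le\eta)>0$. If $g$ is bounded, then $J_t\to0$ in probability as $t\to0$.*

*Proof.* Let $\psi(x)=A(x+\varepsilon)^{-\beta}$, with $A>0$ and $0<\varepsilon\le1$. Put $f=(L*\psi)'+\kappa\psi+\sigma^2\psi^2/2$. Integration by parts in (2.2) gives
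$$\int_0^tf(t-w)Y_w\,dw=\int_0^t\psi(t-w)\big(g(w)\,dw+\sigma\,dM_w\big)+\frac{\sigma^2}2\int_0^t\psi(t-w)^2\,dI_w .$$
By Lemma 3.2, it follows that $\mathbb E\,e^{-(f*Y)_t}=e^{-(\psi*g)(t)}$.

Next,
$$(L*\psi)'(x)=\psi(x)L(x)-\int_0^x\big(\psi(w)-\psi(x)\big)\ell(x-w)\,dw\ge-C_0A(x+\varepsilon)^{-\alpha-\beta}.$$
Here we have extended the integral to $(-\varepsilon,x)$, and $C_0=\int_0^1(w^{-\beta}-1)\ell(1-w)\,dw$ is finite. Since $2\beta=1+\alpha$ and $\beta<1$, we get
$$f(x)\ge\Big(\frac{\sigma^2A^2}2-CA\Big)(x+\varepsilon)^{-1-\alpha},\qquad 0<x\le T .$$
Given $\mu\ge1$, we take $A=C\sqrt\mu$ with $C$ large, so that $f\ge\mu\,\ell(\cdot+\varepsilon)$. Letting $\varepsilon\to0$, we obtain
$$\mathbb E\,e^{-\mu J_t}\ge\exp\Big(-C\sqrt\mu\int_0^t(t-w)^{-\beta}g(w)\,dw\Big).$$
The integral is finite, so the right-hand side exceeds $e^{-\mu\eta}$ for large $\mu$. This proves the first claim. The second follows by taking $\mu=1$. $\square$

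**Lemma 4.3.** *Let $g$ satisfy $\mathcal H^*$ with $y=0$, and let $a>0$. There is $\eta>0$ with the following property. If $g\le g'\le g+\eta$ and $s\le e^{-a}b(T,g)$, then the model with spot $s$ and input $g'$ satisfies $U_0=0$, and $\mathbb P(U_t>0)\to0$ as $t\to0$.*

*Proof.* By (4.2), $g'_t\le\big(1+C(t+\eta+J_t)\big)g$. So (3.6) gives
$$b(T-t,g'_t)\ge e^{-C(t+\eta+J_t)}\,b(T,g)\qquad\text{on }\{J_t\le1\}.$$
We choose $\eta\le1$ with $C\eta<a/2$ and apply Lemma 4.2. $\square$

### 4.3 The value of waiting

For a fixed maturity $T$, define $\Psi_\varepsilon(s,g)=\mathbb EU_\varepsilon$. Then
$$\Psi_\varepsilon(s,g)=\sup_{\varepsilon\le\tau\le T}\mathbb E\,\Phi^\varepsilon_\tau(S),\qquad\Phi^\varepsilon_\tau(S)=e^{-r\tau}(S_\tau-K)^++\int_\varepsilon^\tau e^{-rt}(\delta S_t-rK)\,dt .$$
This is the value obtained when the holder may wait until time $\varepsilon$ at no cost. It is nondecreasing in $s$ and, by the Jensen argument of Proposition 3.4, in $g$.

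Both main theorems rest on the following estimate. It says that this value is of order $\varepsilon$ at points strictly inside the exercise region.

**Proposition 4.4.** *Let $g$ satisfy $\mathcal H^*$ with $y=0$, and put $b=b(T,g)$. There exist $a,c>0$ such that $\Psi_\varepsilon(e^{-a}b,g)\ge c\,\varepsilon$ for all small $\varepsilon>0$.*

We fix such a $g$ for the rest of this subsection and drop it from the notation $\Psi_\varepsilon$. Put $D(x)=u(T,be^x,g)$. This function is nondecreasing, convex as a function of $e^x$, and positive exactly when $x>0$. Since $\log g$ is Lipschitz, Proposition 3.7 gives a constant $\Lambda_0$ such that
$$D(x-\Lambda_0t)\le u\big(T-t,\,be^{x+(r-\delta)t},\,g(t+\cdot)\big)\le D(x+\Lambda_0t),\qquad x\in\mathbb R,\ 0\le t\le T/4.\tag{4.3}$$

We write the solution as the sum of two independent solutions.

- The *cluster* $(Y^c,M^c,I^c,N^c,Z^c)$ has input $g\mathbf 1_{(0,\varepsilon]}$.
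- The *background* has input $g\mathbf 1_{(\varepsilon,\infty)}$. By (3.1) it vanishes on $[0,\varepsilon]$, so its restarted input at time $\varepsilon$ is $g(\varepsilon+\cdot)$.

Let $m_t=G(\varepsilon)+\sigma M^c_t$ be the nonnegative martingale of Lemma 3.3 for the cluster. We have $c\varepsilon\le m_0\le C\varepsilon$.

#### 4.3.1 A rule for abandoning the cluster

Let $\varepsilon\le h\le1\wedge(T/4)$ and $t_j=2^j\varepsilon$, and choose $n$ such that $h/2<t_n\le h$. Define
$$F=\{m_{t_j}\le t_j^\beta\text{ for some }0\le j\le n\}.$$
On $F$, let $\vartheta$ be the first such time $t_j$. On $F^c$, let $\vartheta=t_n$. The stopping time $\vartheta$ and the event $F\in\mathcal F_\vartheta$ are determined by $Y^c$. The next lemma shows that abandoning the cluster on $F$ loses little mass and takes little time.

**Lemma 4.5.** *We have*
$$\mathbb E[m_\vartheta;F]\le C\varepsilon h^\gamma,\qquad\mathbb E[\vartheta-\varepsilon]\le C\varepsilon h^{3\gamma},\qquad\mathbb P(F^c)\le C\varepsilon h^{-\beta}.$$

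*Proof.* Markov's inequality gives $\mathbb P(m_{t_j}>t_j^\beta)\le C\varepsilon t_j^{-\beta}$. This proves the third bound. The second follows from $\mathbb E[\vartheta-\varepsilon]=\sum_{j<n}t_j\,\mathbb P(\vartheta>t_j)$.

For the first, fix $z>0$, $t\in[\varepsilon,h]$ and $0<d\le t$. The map $w\mapsto\mathbb E[m_w\wedge z]$ is nonincreasing. By concavity, and by (3.3) applied to the cluster,
$$\mathbb E[m_t\wedge z]\le\mathbb E\Big[z\wedge\frac1d\int_{t-d}^tm_w\,dw\Big]\le C(\varepsilon-t+d)^++\mathbb E\Big[z\wedge\frac{Ct^{1-\alpha}I^c_t}d\Big].$$
By part 3 of Lemma 3.3, the last term is at most $C\varepsilon(zt^{1-\alpha}/d)^{1/2}$.

We take $t=t_j$ and $z=t_j^\beta$, with $d=t_j/2$ if $j\ge1$ and $d=\varepsilon^{1+\gamma}$ if $j=0$. In both cases we get $\mathbb E[m_{t_j}\wedge t_j^\beta]\le C\varepsilon t_j^\gamma$. Summing over $j$ gives the claim. $\square$

#### 4.3.2 Two lower bounds

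**Lemma 4.6.** *There are $h_0,c_1,C_1>0$ such that, for $0<\varepsilon\le h\le h_0$,*
$$\Psi_\varepsilon(be^{-h})\ge\varepsilon\Big(c_1\frac{D(h)}h-C_1h^{3\gamma}\Big).$$

*Proof.* By (3.4) and Lemma 4.5, $\Psi_\varepsilon(be^{-h})\ge\mathbb EU_\vartheta-C\varepsilon h^{3\gamma}$. Let $\pi$ be the time at which $I^c$ reaches $h^2$.

We condition on the cluster, use $g_\vartheta\ge g(\vartheta+\cdot)$, and apply Jensen's inequality to the background. We then use (4.3), and Jensen's inequality for the martingale $e^{Z^c}$. This gives
$$\mathbb EU_\vartheta\ge c\,\mathbb E D\big(Z^c_\vartheta-(1+\Lambda_0)h\big)\ge c\,\mathbb ED\big(Z^c_{\vartheta\wedge\pi}-(1+\Lambda_0)h\big).\tag{4.4}$$

Put $\bar m=m_{\vartheta\wedge\pi}$. Then $\mathbb E\bar m=m_0$ and, by Lemma 3.3,
$$\mathbb E\bar m^2=m_0^2+\sigma^2\,\mathbb EI^c_{\vartheta\wedge\pi}\le C\varepsilon h .$$
On $F^c\cap\{\vartheta<\pi\}$ we have $\bar m>(h/2)^\beta$. So, for $R>0$,
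$$\mathbb E[\bar m;F,\vartheta<\pi]\le C\varepsilon h^\gamma,\qquad\mathbb E[\bar m;F^c,\vartheta<\pi]\le C\varepsilon h^{1-\beta},\qquad\mathbb E[\bar m;\bar m>Rh]\le C\varepsilon/R .$$
Choose $R$ large and $h_0$ small. Then the event $E=\{\pi\le\vartheta,\ \bar m\le Rh\}$ satisfies $\mathbb E[\bar m;E]\ge m_0/2$, so $\mathbb P(E)\ge c\,\varepsilon/h$.

The event $E$ is determined by $Y^c$, and on it $I^c_\pi=h^2$ and $|M^c_\pi|\le Ch$. Conditionally on $Y^c$, the variable $Z^c_\pi$ is therefore Gaussian on $E$, with mean at least $-Ch$ and variance $\bar\rho^2h^2$. It exceeds $(2+\Lambda_0)h$ with conditional probability at least $c$. Hence the right-hand side of (4.4) is at least $c\,\varepsilon D(h)/h$. $\square$

**Lemma 4.7.** *There are $\Lambda,c_2>0$ such that $\Psi_\varepsilon(be^{\Lambda\varepsilon})\ge c_2\varepsilon$ for all small $\varepsilon$.*

*Proof.* Start from $s=be^{\Lambda\varepsilon}$ with $\Lambda>\Lambda_0$. By (4.2) and (4.3), the event $\{\tau^*\le\varepsilon\}$ requires $Z^c_t\le-(\Lambda-\Lambda_0)\varepsilon$ for some $t\le\varepsilon$. By Lemma 3.3, this has probability at most $C/(\Lambda-\Lambda_0)$ for small $\varepsilon$. So (4.1) gives
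$$\liminf_{\varepsilon\to0}\frac{\Psi_\varepsilon(be^{\Lambda\varepsilon})}\varepsilon\ge rK-\delta b-\frac{C}{\Lambda-\Lambda_0}.$$
Since $\delta b<rK$, the right-hand side is positive for large $\Lambda$. $\square$

#### 4.3.3 Proof of Proposition 4.4

If $c_1D(h)/h>C_1h^{3\gamma}$ for some $h\le h_0$, then Lemma 4.6 gives the result with $a=h$. We may therefore assume that
$$D(x)\le Cx^p\quad\text{for }0\le x\le2,\qquad p=1+3\gamma\in(1,2).\tag{4.5}$$
We will show that most of the gain in Lemma 4.7 then comes from clusters which are not abandoned. These are so rare that the gain survives a fixed decrease of the spot.

Start the stock from $be^{\Lambda\varepsilon}$, and let $\tau$ be optimal for $\Psi_\varepsilon(be^{\Lambda\varepsilon})$. Put $\bar Z=\sup_{t\le T}Z^c_t$, and let $\varrho$ be the hitting time of $1$ by $Z^c$. For a value of $h$ to be chosen, define
$$F'=F\cap\{\vartheta<\varrho\},\qquad\tau'=\tau\wedge\vartheta\ \text{ on }F',\qquad\tau'=\tau\ \text{ otherwise}.$$
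Then $\tau'\ge\varepsilon$ is a stopping time, and
$$\mathbb E\Phi^\varepsilon_{\tau'}(S)\ge c_2\varepsilon-\mathbb E[U_\vartheta;F'].\tag{4.6}$$

**Step 1: the loss due to abandoning.** Let $\tau''\ge\vartheta$ be optimal from time $\vartheta$ on. Then
$$\mathbb E[U_\vartheta;F']=\mathbb E\big[e^{-r\tau''}(K-S_{\tau''})^+-e^{-r\vartheta}(K-S_\vartheta);\,F'\big].$$
Write $S=S^Be^{Z^c}$, where $S^B$ is driven by the background. Set
$$\tilde S_t=S^B_te^{Z^c_{t\wedge\varrho}},\qquad\bar S_t=S^B_te^{\bar Z\wedge1},\qquad\text{so that }\tilde S\le\bar S .$$
On $F'$ we have $\tilde S_\vartheta=S_\vartheta$, and replacing $S$ by $\tilde S$ changes the put payoff by at most $K\mathbf 1_{\{\bar Z\ge1\}}$. Since $e^{-(r-\delta)t}\tilde S_t$ is a martingale,
$$\begin{aligned}\mathbb E[U_\vartheta;F']&\le\mathbb E\Big[e^{-r\tau''}(\tilde S_{\tau''}-K)^++\int_\vartheta^{\tau''}e^{-rt}(\delta\tilde S_t-rK)\,dt+K\mathbf 1_{\{\bar Z\ge1\}};\,F'\Big]\\&\le\mathbb E\big[\Phi^\varepsilon_{\tau''}(\bar S)+rK(\vartheta-\varepsilon)+K\mathbf 1_{\{\bar Z\ge1\}};\,F'\big].\end{aligned}$$

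Now add the whole path of the cluster to the initial $\sigma$-field. The background remains a solution, and $\tau''$ remains a stopping time. By (4.3), the conditional expectation of $\Phi^\varepsilon_{\tau''}(\bar S)$ given the cluster is at most
$$u\big(T-\varepsilon,\bar S_\varepsilon,g(\varepsilon+\cdot)\big)\le D\big(\bar Z\wedge1+(\Lambda+\Lambda_0)\varepsilon\big).$$
Using (4.5) and Lemma 4.5, we get for small $\varepsilon$
$$\mathbb E[U_\vartheta;F']\le C\,\mathbb E[(\bar Z\wedge1)^p;F]+C\varepsilon^p+C\varepsilon h^{3\gamma}.$$

We have $\bar Z\le\bar N_1+\bar N_2$, where
$$\bar N_1=\sup_{t\le h}N^c_t,\qquad\bar N_2=\sup_{\vartheta\le t\le T}(N^c_t-N^c_\vartheta).$$
Lemma 3.3, Doob's inequality and (3.1) give
$$\mathbb P(\bar N_1\ge z)\le C\varepsilon\min\big(z^{-1},h^\alpha z^{-2}\big),\qquad\mathbb P(\bar N_2\ge z\,|\,\mathcal F_\vartheta)\le Cm_\vartheta\,z^{-1}.$$
We integrate these bounds against $pz^{p-1}dz$ on $(0,1)$. Since $1<p<2$, we find
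$$\mathbb E(\bar N_1\wedge1)^p\le C\varepsilon h^{3\alpha\gamma},\qquad\mathbb E[(\bar N_2\wedge1)^p;F]\le C\,\mathbb E[m_\vartheta;F]\le C\varepsilon h^\gamma .$$
Altogether, $\mathbb E[U_\vartheta;F']\le C\varepsilon(h^\gamma+\varepsilon^{3\gamma})$. We now fix $h$ so small that this is at most $c_2\varepsilon/3$ for all small $\varepsilon$.

**Step 2: lowering the spot.** On $F'\cap\{\vartheta<\varrho_K\}$, we have $\tau'\le\vartheta<\varrho_K$, so $\Pi_{\tau'}\le\delta K\vartheta$. On the complement, optional stopping gives
$$\mathbb E[\Pi_{\tau'}\,|\,\mathcal F_{\vartheta\wedge\varrho_K}]\le K+\delta K\vartheta .$$
Therefore
$$\mathbb E\Pi_{\tau'}\le\delta K\,\mathbb E\vartheta+K\big(\mathbb P(F^c)+\mathbb P(\bar Z\ge1)+\mathbb P(\varrho_K\le\vartheta)\big)\le C_h\,\varepsilon ,$$
where $C_h$ depends on $h$. Here we have used Lemmas 4.5, 3.3 and 3.5, and the fact that $be^{\Lambda\varepsilon}$ stays away from $K$.

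The stock started from $be^{-a}$ is $e^{-a-\Lambda\varepsilon}S$. By convexity, as in (3.5), and by (4.6),
$$\Psi_\varepsilon(be^{-a})\ge\mathbb E\Phi^\varepsilon_{\tau'}(S)-(a+\Lambda\varepsilon)\,\mathbb E\Pi_{\tau'}\ge\Big(\frac{2c_2}3-C_h(a+\Lambda\varepsilon)\Big)\varepsilon .$$
The result follows with $a=c_2/(3C_h)$. $\square$

### 4.4 Proof of Theorem 2.2

Let $a$ and $c$ be given by Proposition 4.4, and put $b=b(T,g)$. Fix an integer $n>rK/c$, and consider the input
$$g^\varepsilon=g+(n-1)\,g\mathbf 1_{(0,\varepsilon]}.$$
Its solution is the sum of the background and of $n$ independent clusters. Denote by $Z^i$ and $g^i_t$ the corresponding processes for the $i$-th cluster, and put
$$\zeta_i=e^{-r\varepsilon}\,u\big(T-\varepsilon,\ be^{-a+(r-\delta)\varepsilon+Z^i_\varepsilon},\ g(\varepsilon+\cdot)+g^i_\varepsilon\big).$$
The variables $\zeta_i$ are independent, and $\mathbb E\zeta_i=\Psi_\varepsilon(e^{-a}b,g)\ge c\varepsilon$. By Lemma 4.3, the events
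$$E_i=\big\{\zeta_i=0,\ |Z^i_\varepsilon|\le a/(2n)\big\}$$
have a common probability $p_\varepsilon$ which tends to $1$ as $\varepsilon\to0$.

Start the model with input $g^\varepsilon$ from the spot $be^{-a/2}$. The events $\{\zeta_i>0\}\cap\bigcap_{j\ne i}E_j$, for $1\le i\le n$, are disjoint. On the $i$-th one we have $U_\varepsilon\ge\zeta_i$, because $u$ is nondecreasing in the spot and in the input. So (3.4) gives
$$u(T,be^{-a/2},g^\varepsilon)\ge\mathbb EU_\varepsilon-rK\varepsilon\ge\big(n\,c\,p_\varepsilon^{\,n-1}-rK\big)\,\varepsilon ,$$
which is positive for all small $\varepsilon$.

If $g'\ge g$ and $g'(0+)=\infty$, then $g'\ge g^\varepsilon$ for small $\varepsilon$. Hence $b(T,g')\le e^{-a/2}b$. This is the theorem, with $a/2$ in place of $a$. $\square$

### 4.5 Proof of Theorem 2.3

By Proposition 4.1, it remains to locate $\lambda$ and to show that it is not identically zero.

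#### 4.5.1 The correction vanishes at positive variance

Fix a path and a time $t\in(0,T)$ with $Y_t>0$. Since $Y$ is positive near $t$ and $\inf g>0$, formula (2.4) gives $g_t\ge c(1+L)$, for some $c>0$ depending on the path and on $t$.

Extend $Y$ by $0$ to negative times. Then
$$|g_{t'}(a)-g_t(a)|\le|g(t'+a)-g(t+a)|+\int_0^\infty\ell(w+a)\,|Y_{t'-w}-Y_{t-w}|\,dw .$$
We split the integral at $w=t/2$. On the first part we use the uniform continuity of $Y$, and on the second the boundedness of $\ell$. We find that the right-hand side is $o(1)(1+L(a))$ as $t'\to t$, uniformly in $a$. So $g_{t'}/g_t\to1$ uniformly. By Theorem 2.1, the map $t'\mapsto b_{t'}$ is continuous at $t$.

It follows that $\{t\in(0,T):Y_t>0,\ S_t<b_t\}$ is an open set, on which $U=0$. The local time of $U$ does not charge it. Moreover $\mathbb P(S_t=b_t)=0$ for each $t\in(0,T)$, because $b_t$ is a function of $Y$ and $S_t$ has a density conditionally on $Y$. Hence $\lambda=0$ almost everywhere on $\{Y>0\}$.

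#### 4.5.2 The correction is positive

Put $\Delta(T,s,g)=\mathbb E\int_0^Te^{-rt}\lambda_t\,dt$. By (2.5), this is a function of $(T,s,g)$ only. The Markov property gives
$$\Delta(T,s,g)\ge e^{-rT/2}\,\mathbb E\,\Delta(T/2,S_{T/2},g_{T/2}).\tag{4.7}$$

The input $\hat g=g(T/2+\cdot)$ satisfies $\mathcal H^*$ with $y=0$. Put $\hat b=b(T/2,\hat g)$. Let $a$ and $c$ be given by Proposition 4.4 for $(T/2,\hat g)$, and let $\eta$ be given by Lemma 4.3 for $(T/2,\hat g)$ and $a/2$. Consider any state $(s',g')$ such that
$$e^{-a}\hat b\le s'\le e^{-a/2}\hat b,\qquad\hat g\le g'\le\hat g+\eta .\tag{4.8}$$
For the model started from this state, with maturity $T/2$, monotonicity gives
$$\mathbb EU_\varepsilon\ge\Psi_\varepsilon(e^{-a}\hat b,\hat g)\ge c\,\varepsilon\qquad\text{for small }\varepsilon .$$
Lemma 4.3 gives $U_0=0$ and $\int_0^\varepsilon\mathbb P(S_t>b_t)\,dt=o(\varepsilon)$. So (4.1) yields
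$$\mathbb E\int_0^\varepsilon e^{-rt}\lambda_t\,dt\ge c\,\varepsilon-o(\varepsilon).$$
Therefore $\Delta(T/2,s',g')>0$.

By Lemma 4.2 and (4.2), the input $g_{T/2}$ satisfies the second condition in (4.8) with positive probability. This event is determined by $Y$, and $\log S_{T/2}$ is a nondegenerate Gaussian variable conditionally on $Y$. Thus $(S_{T/2},g_{T/2})$ satisfies (4.8) with positive probability. By (4.7), we conclude that $\Delta(T,s,g)>0$. $\square$
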